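\documentclass[a4paper,11pt]{amsart}
\usepackage[top=28mm,right=27mm,bottom=28mm,left=27mm]{geometry}
\usepackage{amssymb,amsmath}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inndiag}{\mathrm{Inndiag}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\diag}{\mathrm{diag}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Solvable radical membership via $p$-elements]{A short proof of the $p$-element criteria for solvable radical membership}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guest and Levy proved that an element $x$ of a finite group lies in the solvable radical if $\langle x,y\rangle$ is solvable for every $y$ of odd prime power order, and that for $x$ of odd order one may use the $2$-elements $y$ instead. We prove both theorems by one argument, based on a congruence for the Steinberg character. The proof uses the classification of finite simple groups, but no earlier characterization of the radical, no generation theorem for simple groups, and no machine computation beyond published tables.
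\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and write $R(G)$ for its solvable radical. We give a new and shorter proof of the following two theorems of Guest and Levy \cite{GL}.

\begin{theorem}\label{T1}
An element $x$ of a finite group $G$ lies in $R(G)$ if and only if $\langle x,y\rangle$ is solvable for every $y\in G$ of odd prime power order.
\end{theorem}

\begin{theorem}\label{T2}
An element $x$ of odd order in a finite group $G$ lies in $R(G)$ if and only if $\langle x,y\rangle$ is solvable for every $2$-element $y\in G$.
\end{theorem}

Their combined criterion follows at once. Write $x_2$ and $x_{2'}$ for the $2$-part and the odd part of $x$.

\begin{corollary}
We have $x\in R(G)$ if and only if $\langle x_2,y\rangle$ is solvable for every $y$ of odd prime power order and $\langle x_{2'},y\rangle$ is solvable for every $2$-element $y$.
\end{corollary}

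\begin{proof}
Both $x_2$ and $x_{2'}$ are powers of $x=x_2x_{2'}$. Apply Theorem \ref{T1} to the first and Theorem \ref{T2} to the second.
\end{proof}

The main idea concerns a simple group of Lie type in characteristic $r$. If $x$ is regular semisimple and $b\neq1$ is any semisimple element, then $xb'$ is unipotent for some conjugate $b'$ of $b$ (Lemma \ref{Gow}). Suppose that $x$ and $b$ have distinct prime orders $p$ and $s$, and that $2\in\{p,r,s\}$. Then $\langle x,b'\rangle$ is perfect, and one of $b'$ and $xb'$ is the element $y$ that we need, whichever theorem is being proved. Every other automorphism of prime order normalizes a proper parabolic subgroup, and a single argument on the diagram (Lemma \ref{Par}) then brings the rank down to at most two, apart from a few groups over $\mathbb F_2$ and $\mathbb F_3$.

Section \ref{S2} describes earlier work and what we borrow from it. Section \ref{S3} fixes notation and proves the lemmas on products of conjugacy classes. In Section \ref{S4} we show that a minimal counterexample is almost simple, and in Section \ref{S5} that none exists.

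\section{Earlier criteria and their proofs}\label{S2}

We recall the results closest to ours, and then the sources of our methods.

(a) \emph{Criteria.}

(a1) Thompson \cite{Th} (1968): $G$ is solvable if and only if it has no three nontrivial elements of pairwise coprime orders with product $1$. We need only the elementary direction.

(a2) Guralnick, Kunyavskii, Plotkin and Shalev \cite{GKPS} (2006): $x\in R(G)$ if and only if $\langle x,y\rangle$ is solvable for all $y\in G$. Their proof rests on the generation theorem of Guralnick and Kantor \cite{GK}. No proof without the classification appears to be known (see \cite{Sab}).

(a3) Guest \cite{G1}, and independently Gordeev, Grunewald, Kunyavskii and Plotkin \cite{GGKP} (2010): an element of prime order $p\ge5$ lies in $R(G)$ if every two of its conjugates generate a solvable group. Guest \cite{G2} also showed that an element of prime order $p\geq 5$ in an almost simple group generates a nonsolvable group with some involution.

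(a4) Guest and Levy \cite{GL} (2013): Theorems \ref{T1} and \ref{T2}. Their proof quotes the main theorems of \cite{G1} and \cite{G2}, each obtained by going through the families of simple groups. It then makes two more such passes, for $x$ of order $2$ and $3$, and uses \textsc{Magma} for three lists of small groups and for some sporadic groups.

We use none of (a2)--(a4). In particular, we make no separate study of the classical or exceptional groups of large rank.

(b) \emph{Methods.}

(b1) Gow \cite{Gow} proved that the product of two regular semisimple classes contains every nontrivial semisimple element; see \cite{GT} for an extension. Lemma \ref{Gow} adapts his block-theoretic proof. Summing over an $r$-section allows us to drop one of the two regularity assumptions.

(b2) Induction through parabolic subgroups goes back to Guralnick and Saxl \cite{GS} and is used in \cite{G1,G2,GL}. From \cite{GL} we take the shape of the element $y$ in Lemma \ref{Red}, the subgroups used in (B.2.2) and (B.2.3), and the fixed point argument in (B.3.3). The count in (B.2.1) is a variant of one in \cite{G2}.

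(b3) Lemma \ref{Two} is essentially \cite[Lemma 8.4]{GM}. The use in (B.3.4) of two classes on which almost every character vanishes follows \cite{MSW}.

\section{Notation and background results}\label{S3}

\subsection{Notation}

We write $o(g)$ for the order of $g$, and $n_r$, $n_{r'}$ for the $r$-part and $r'$-part of an integer $n$. If $G_0$ is a simple group of Lie type, then $r$ is its characteristic and $G_0^*=\Inndiag(G_0)$. An element of $G_0^*$ is \emph{regular} if it is semisimple and its centralizer has order prime to $r$. We regard $A_6$, $\PSL_3(2)$, $G_2(2)'$, ${}^2G_2(3)'$ and $\PSp_4(3)$ only as $\PSL_2(9)$, $\PSL_2(7)$, $\PSU_3(3)$, $\PSL_2(8)$ and $\PSU_4(2)$, and we count ${}^2F_4(2)'$ as sporadic.

Let $S$ be the set of nodes of the diagram of the building of $G_0$. The \emph{rank} of $G_0$ is $|S|$. Each parabolic subgroup has a \emph{type} $J\subseteq S$, with Borel subgroups of type $\emptyset$. A node $j$ is \emph{small} if the parabolic subgroups of type $\{j\}$ are solvable, that is, if its Levi factor is $A_1(2)$, $A_1(3)$ or ${}^2A_2(2)$. We write $J^\circ$ for the set of small nodes of $J$ that have no neighbour in $J$.

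\subsection{Background results}

\subsubsection{Two lemmas on finite groups}

\begin{lemma}\label{NS}
Let $H=\langle a,b\rangle\ne1$, where $o(a)$ and $o(b)$ are coprime. Then $H$ is nonsolvable if either

\emph{(i)} $o(ab)$ is coprime to $o(a)o(b)$; or

\emph{(ii)} some prime $\ell$ divides $o(ab)$ but not $o(a)o(b)$, and $H$ has cyclic Sylow $\ell$-subgroups.
\end{lemma}

\begin{proof}
In case (i), $H$ is perfect. In case (ii), suppose that $H$ is solvable. Factoring out $O_{\ell'}(H)$, we may assume that $P=O_\ell(H)$ is self-centralizing. As Sylow $\ell$-subgroups are cyclic, $P$ is one of them. Now $ab$ centralizes its own $\ell$-part, a nontrivial element of $P$. An $\ell'$-automorphism of a cyclic $\ell$-group with a nontrivial fixed point is trivial, so $ab\in P$. Thus $a$ and $b$ have mutually inverse images in $H/P$, of coprime orders, and $H=P$. But $H$ is generated by $\ell'$-elements.
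\end{proof}

\begin{lemma}\label{Two}
Let $G$ be almost simple with socle $G_0$. If a nontrivial conjugacy class $D$ of $G$ lies in the union of two subgroups $M_1$ and $M_2$, then one of them contains $G_0$.
\end{lemma}

\begin{proof}
We have $G_0\le\langle D\rangle$. If $G_0\not\le M_1$, then $E=D\setminus M_1$ is a nonempty subset of $M_2$. The group $\langle E\rangle$ is normalized by $M_1$ and by $E$, hence by $D$, hence by $G_0$. So it contains $G_0$.
\end{proof}

\subsubsection{Standard facts on groups of Lie type}

For a character $\chi$ and a class $K=b^X$ of a group $X$, put $\omega_\chi(K)=|K|\chi(b)/\chi(1)$. Fix a maximal ideal $\mathfrak r$ of the ring of algebraic integers containing $r$.

(L1) The Steinberg character $\St$ of $G_0^*$ is irreducible on $G_0$. Its value at $g$ is $\pm|C_{G_0^*}(g)|_r$ if $g$ is semisimple, and $0$ otherwise \cite[Theorem 6.5.9]{Car}.

(L2) Every $r$-block of $G_0$ other than $\{\St\}$ has a Sylow $r$-subgroup $U$ as a defect group \cite{Hum}. Since $G_0^*/G_0$ is an abelian $r'$-group, the same holds for the block of any irreducible character $\chi$ of $G_0^*$ that is not of the form $\lambda\St$ with $\lambda\in\mathrm{Irr}(G_0^*/G_0)$. Also $C_{G_0^*}(U)\le U$ \cite[Corollary 3.1.4]{GLS}. So for such $\chi$ and any nontrivial semisimple class $K$, the min--max theorem \cite[Theorem 4.4]{Nav} gives $\omega_\chi(K)\in\mathfrak r$.

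(L3) An automorphism of $G_0$ of prime order that is not a regular element of $G_0^*$ centralizes a nontrivial $r$-element of $G_0$ \cite[Proposition 4.9.1, Tables 4.5.1 and 4.7.3A]{GLS}. By the Borel--Tits theorem, it therefore normalizes a proper parabolic subgroup.

(L4) Field and graph-field automorphisms of prime order, and graph involutions of $\PSL_3(q)$ and $\PSU_3(q)$, are $G_0^*$-conjugate to standard ones \cite[Section 4.9 and Table 4.5.1]{GLS}.

\subsubsection{Products of conjugacy classes}

\begin{lemma}\label{Gow}
Let $a,b,c\in G_0^*$ be semisimple, with $a$ regular, $b\ne1$ and $abc\in G_0$. Then $ab'c'=1$ for some $G_0^*$-conjugate $b'$ of $b$ and some $c'$ whose semisimple part is $G_0^*$-conjugate to $c$.
\end{lemma}

\begin{proof}
Put $X=G_0^*$, $K=b^X$ and $C=C_X(c)$, and let $\Sigma$ be the set of elements whose semisimple part is conjugate to $c$. For $\chi\in\mathrm{Irr}(X)$ let
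\[
m_\chi=\frac1{|X|_r}\sum_{w\in\Sigma}\chi(w)=\frac{|X:C|_{r'}}{|C|_r}\sum_u\chi(cu),
\]
where $u$ runs over the $r$-elements of $C$. For $\psi\in\mathrm{Irr}(C)$ we have $\psi(cu)=\zeta\psi(u)$, with $\zeta$ a root of unity independent of $u$. By a theorem of Frobenius, $\sum_u\psi(u)$ is divisible by $|C|_r$. Hence $m_\chi$ is an algebraic integer.

Let $N$ be the number of pairs $(b',c')\in K\times\Sigma$ with $ab'c'=1$. The class multiplication formula gives
\[
|X|_{r'}\,N=\sum_{\chi\in\mathrm{Irr}(X)}\chi(a)\,\omega_\chi(K)\,m_\chi .
\]
By (L2), every term lies in $\mathfrak r$ except those with $\chi=\lambda\St$. For these, by (L1), the three factors are $\pm\lambda(a)$, $\pm\lambda(b)|K|_{r'}$ and $\pm\lambda(c)|X:C|_{r'}$, with signs independent of $\lambda$. Since $\lambda(abc)=1$, we obtain
\[
|X|_{r'}\,N\equiv\pm|X:G_0|\,|K|_{r'}\,|X:C|_{r'}\not\equiv0\pmod r .\qedhere
\]
\end{proof}

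\begin{lemma}\label{Use}
\emph{(i)} Let $a,b\in G_0$ be semisimple of distinct prime orders, with $a$ regular. Then there are a $G_0^*$-conjugate $b'$ of $b$ and a unipotent element $u\neq1$ such that $\langle a,b'\rangle=\langle a,u\rangle=\langle b',u\rangle$ is nonsolvable.

\emph{(ii)} Let $x\in G_0^*$ be semisimple of prime order $p$. Suppose that $G_0$ has a regular element $z$ of prime order $\ell\ne p$, and cyclic Sylow $\ell$-subgroups. Let $s\notin\{p,\ell\}$ be a prime divisor of $|G_0|$. If $s=r$, or if $x$ is regular, then $\langle x,y\rangle$ is nonsolvable for some $s$-element $y\in G_0$.
\end{lemma}

\begin{proof}
For (i), take $c=1$ in Lemma \ref{Gow} and apply Lemma \ref{NS}(i).

For (ii), let $T$ be a maximal torus of $G_0^*$ containing $z$. Every maximal torus supplements $G_0$, so there is a $p$-element $t\in T\cap G_0x^{-1}$. Then $v=tz$ is regular, and $\ell$ divides $o(v)$. If $s=r$, apply Lemma \ref{Gow} to the triple $(v,x,1)$. Otherwise apply it to $(x,b,v)$, where $b\in G_0$ has order $s$. In both cases, after conjugation, we get an $s$-element $y\in G_0$ such that $\ell$ divides $o(xy)$. Now use Lemma \ref{NS}(ii).
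\end{proof}

\section{Reduction to the almost simple case}\label{S4}

If $x\in R(G)$, then $\langle x,y\rangle\le R(G)\langle y\rangle$ is solvable for every $y$. We prove the two converses together. Let $\pi$ be the set of odd primes (for Theorem \ref{T1}) or $\{2\}$ (for Theorem \ref{T2}). A \emph{test element} is an $s$-element with $s\in\pi$.

From now on $(G,x)$ is a counterexample with $|G|$ minimal. Thus $x\notin R(G)$, the group $\langle x,y\rangle$ is solvable for every test element $y$, and $o(x)$ is odd if $\pi=\{2\}$. Test elements of a quotient lift to test elements, so $R(G)=1$. Replacing $x$ by a power, we assume that it has prime order $p$.

\begin{lemma}\label{Red}
The group $G$ is almost simple, and $G=G_0\langle x\rangle$, where $G_0$ is its socle.
\end{lemma}

\begin{proof}
Choose a simple factor $L$ of the socle of $G$ that $x$ does not centralize, and let $N$ be the product of its $\langle x\rangle$-conjugates. Then $x\notin R(N\langle x\rangle)$, so $G=N\langle x\rangle$. If $N=L$, then $C_G(L)$ is cyclic and normal, hence trivial, and we are done.

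Otherwise $N=L\times L^x\times\dots\times L^{x^{p-1}}$, and the theorem holds in $L$. By the odd order theorem, $L$ has an involution $t$. If $\pi$ consists of the odd primes, choose a test element $b\in L$ with $\langle t,b\rangle$ nonsolvable, and put $(y_0,y_1)=(b,b^t)$. If $\pi=\{2\}$, the Baer--Suzuki theorem gives an element $a\neq1$ of odd order in $L$ that is inverted by $t$. Choose a $2$-element $b\in L$ with $\langle a,b\rangle$ nonsolvable, and put $(y_0,y_1,y_2)=(t,ta,b)$.

In both cases the $y_i$ are at most $p$ in number, are $s$-elements for a single $s\in\pi$, and generate a nonsolvable group. So $y=\prod_iy_i^{x^i}$ is a test element. The projection of $\langle x,y\rangle\cap N$ to $L$ contains every $y_i$, a contradiction.
\end{proof}

We may replace $(G,x)$ by any $\Aut(G_0)$-conjugate. Call an element of $G$ \emph{sparse} if it lies in at most two maximal subgroups $M$ of $G$ with $R(M)\ne1$.

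\begin{lemma}\label{Min}
\emph{(i)} If $x$ normalizes a proper subgroup $K$ of $G_0$, then $[K,x]\le R(K)$. If moreover $x\in K$, then $x\in R(K)$.

\emph{(ii)} No test element is sparse. If $\pi=\{2\}$, then $x$ is not sparse.
\end{lemma}

\begin{proof}
By minimality, $x\in R(H)$ whenever $x\in H<G$. Taking $H=K\langle x\rangle$ gives (i). Also, a conjugate of $x$ and a test element always lie in a common maximal subgroup, and its radical is nontrivial. If a test element were sparse, two such subgroups would cover $x^G$. If $x$ were sparse and $\pi=\{2\}$, two would cover a class of involutions. Both contradict Lemma \ref{Two}.
\end{proof}

\begin{lemma}\label{Par}
Suppose that $G_0$ is of Lie type and rank at least two, and that $x$ normalizes a proper parabolic subgroup. Let $\sigma$ be the permutation of $S$ induced by $x$. Then one of the following holds.

\emph{(a)} $G_0$ is $\PSU_4(2)$, $\PSU_5(2)$ or ${}^3D_4(2)$; or $p\le3$ and $G_0$ is $\PSL_3(3)$, $\PSU_4(3)$, $G_2(3)$ or ${}^3D_4(3)$.

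\emph{(b)} $G_0$ is $A_3(q)$, $B_3(q)$, $C_3(q)$ or $D_4(q)$, with $x\in G_0^*$ and $\{p,q\}=\{2,3\}$.

\emph{(c)} $\sigma\ne1$, $p=2$, and $G_0$ has rank two or is $A_3(q)$ with $q\le3$.

\emph{(d)} $\sigma\ne1$, $p=3$, and $G_0=D_4(q)$ with $q\le3$.

In \emph{(a)} and \emph{(d)}, $x$ normalizes a parabolic subgroup of type $\{j\}$ with $j$ small.
\end{lemma}

\begin{proof}
Let $P\ne G_0$ be an $x$-invariant parabolic subgroup of type $J$, and let $B\le P$ be any Borel subgroup. Then $R(P)B$ is a solvable parabolic subgroup. Since $R(P)$ is normal in $P$, its type is a union of components of $J$ \cite[Ch.~IV, \S2.7]{Bou}, and so lies in $J^\circ$. Lemma \ref{Min}(i) now gives
\begin{equation}\label{dag}
x\text{ normalizes every parabolic subgroup of $P$ whose type contains }J^\circ.
\end{equation}
Also, if $I\supseteq J$ is $\sigma$-invariant, then $x$ normalizes the unique parabolic subgroup of type $I$ that contains $P$.

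Choose $P$ with $J$ minimal, so that $J=J^\circ$. The Borel subgroups of $P$ form a Cartesian product with one factor for each node of $J$. If $x$ permuted $p$ of these factors cyclically, it would fix a point of their product and normalize a smaller parabolic subgroup. So $\sigma$ fixes $J$ pointwise.

Suppose that $J=\emptyset$ and $\sigma\ne1$. Let $I$ be the smallest connected $\sigma$-invariant subdiagram on which $\sigma$ acts nontrivially. It has two nodes, or is $A_3$, or is $D_4$ with $p=3$. Since $I^\circ=\emptyset$, having $I\neq S$ would force $\sigma$ to fix every node of $I$, by \eqref{dag}. So $I=S$. For $A_3$ and $D_4$, the same argument applied to the set of end nodes shows that these are small. Thus (c) or (d) holds.

Suppose that $J=\emptyset$ and $\sigma=1$. The building is connected and $x$ does not normalize every Borel subgroup. Hence some parabolic subgroup of type $\{j\}$ contains one Borel subgroup that $x$ normalizes and another that it does not. Take this parabolic subgroup as $P$ instead, with $J=\{j\}$. By \eqref{dag}, $j$ is small.

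In all remaining cases, then, $J=J^\circ\neq\emptyset$, and for each $j\in J$ the element $x$ acts nontrivially on the set $\Omega_j$ of parabolic subgroups of $P$ of type $J\setminus\{j\}$. Take a node $k\notin J$ adjacent to some $j\in J$, and let $O$ be its $\sigma$-orbit. Every node of $O$ is adjacent to $j$, so $(J\cup O)^\circ\subseteq J\setminus\{j\}$. By \eqref{dag}, we must have $S=J\cup O$.

If $|O|>1$, the diagram is $A_3$ or $D_4$ and $J$ is its central node, giving (c) or (d). If $|O|=1$, then $\sigma=1$ and the diagram is a star with centre $k$ and small leaves. Except in $\PSU_5(2)$ we have $|\Omega_j|\le4$, so $p\le3$. For $|J|=1$ this gives the list in (a). Let $|J|\ge2$. Each twisted group of rank three has an end node $A_1(q^2)$, which is not small, so $G_0$ is one of the groups in (b) with $q\le3$. Here $x\in G_0^*$ because $q$ is prime and $\sigma=1$, and $p\ne q$ because $x$ normalizes no Borel subgroup.
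\end{proof}

\section{Proofs for the almost simple case}\label{S5}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
We obtain a contradiction for each possible socle $G_0$.

\medskip
(A) \emph{Alternating groups $A_n$, $n\ge7$.}

If $x$ is not an $n$-cycle, delete a shortest orbit of $\langle x\rangle$. At least five points remain, and $x$ acts nontrivially on their alternating group, contrary to Lemma \ref{Min}(i). So $n=p$. In a solvable transitive group of prime degree, a nontrivial element fixes at most one point. Hence $\langle x,y\rangle$ is nonsolvable both for $y=(1,2,3)$ and for $y=(1,2)(3,4)$.

\medskip
(B) \emph{Groups of Lie type.}

(B.1) \emph{$x$ is a regular element of $G_0^*$.}

(B.1.1) $x\in G_0$. By Burnside's $p^aq^b$ theorem, $|G_0|$ has a prime divisor $s\notin\{p,r\}$ with $2\in\{p,r,s\}$. Apply Lemma \ref{Use}(i) with $a=x$ and $b$ of order $s$. One of $b'$ and $u$ is a test element, a contradiction.

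(B.1.2) $x\notin G_0$. In the ambient algebraic group, no root is trivial on $x$. If simple roots $\alpha_1,\dots,\alpha_p$ formed a path in the Dynkin diagram, then two of the $p+1$ values $(\alpha_1+\dots+\alpha_i)(x)$, $0\le i\le p$, would coincide, all being $p$th roots of unity. Some root $\alpha_i+\dots+\alpha_j$ would then be trivial on $x$. So there is no such path. As $p$ divides $|G_0^*:G_0|$, it follows that $G_0=\PSL_p^\varepsilon(q)$ with $p\mid q-\varepsilon$. The case $p=2$ is covered by the first paragraph of (B.2.1).

Let $p$ be odd. By Zsigmondy's theorem there is a primitive prime divisor $\ell$ of $q^p-1$ (if $\varepsilon=1$) or of $q^{2p}-1$ (if $\varepsilon=-1$). Elements of order $\ell$ are regular, and Sylow $\ell$-subgroups are cyclic. Apply Lemma \ref{Use}(ii), with $s=2$ if $\pi=\{2\}$. For Theorem \ref{T1} take $s=r$ if $r$ is odd, and a prime divisor $s$ of $q+\varepsilon$ if $r=2$.

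\smallskip
(B.2) \emph{Rank one.}

(B.2.1) $G_0=\PSL_2(q)$ or ${}^2B_2(q)$. We use the subgroup lists of Dickson and Suzuki \cite[Theorems 6.5.1 and 6.5.4]{GLS}. First let $\pi$ be the set of odd primes. In ${}^2B_2(q)$ take $y$ of order $5$. In $\PSL_2(r^a)$ take $y$ of order $r$ if $a=1$, of order $9$ if $r^a=8$, and otherwise of order a primitive prime divisor of $r^{2a}-1$. Then $\langle y\rangle$ is characteristic in every solvable subgroup of $G_0$ that contains it, in particular in $\langle x^g,y\rangle\cap G_0$ for all $g\in G$. So $\langle x^G\rangle=G$ normalizes $\langle y\rangle$, which is absurd.

Now let $\pi=\{2\}$. Nontrivial semisimple elements are regular here, so $x$ is unipotent or a field automorphism. In the first case $G_0=\PSL_2(q)$ with $q$ odd, and all nontrivial unipotent elements are conjugate in $G_0^*$. Lemma \ref{Use}(i), with $a$ an involution, gives a contradiction.

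So $x$ is a field automorphism. Put $m=|C_{G_0}(x)|_r$ and $n=|G_0|_r=m^p\geq m^3$. Then $x$ normalizes $m+1$ Borel subgroups and, by Steinberg's theorem \cite[Theorem 3.4.1]{Car}, $m^2$ maximal tori. Let $y\ne1$ be a $2$-element, and let $V\le G_0$ be a minimal normal subgroup of $\langle x,y\rangle$. Then $V$ is an $r$-group, which lies in a unique Borel subgroup; or is cyclic and semisimple, and lies in a unique maximal torus; or is a four-group, with $q$ odd. Hence $y$ normalizes an $x$-invariant Borel subgroup, maximal torus or four-group.

If $r=2$, there are $n^2-1$ nontrivial $2$-elements. A Borel subgroup contains $n-1$ of them, and a torus normalizer at most $n+1$. So $n^2-1\le(m+1)(n-1)+m^2(n+1)$, which is false for $n\ge m^3$.

If $r$ is odd, the four-groups of $G_0$ are conjugate in $\PGL_2(q)$, with normalizer $S_4$. Each is therefore normalized by at most $24$ of the $\PGL_2(q)$-conjugates of $x$. By double counting, $x$ normalizes at most $|\PGL_2(m)|=m^3-m$ of them. Counting involutions gives
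\[
q(q-1)/2\le(m+1)q+m^2(q+3)/2+9(m^3-m).
\]
Thus $q-1\le m^2+2m+21$, and so $q=27$. But then Borel subgroups have odd order and four-groups have normalizer $A_4$, so the count gives $351\le135+72$, which is false.

(B.2.2) $G_0=\PSU_3(q)$, $q\ge4$, with $x$ not regular. Fix an orthonormal basis. Up to conjugacy, $x$ is the image of some $\diag(\alpha,\beta,\beta)$, a transvection in $\SU_2(q)$, a regular unipotent element in $\SO_3(q)$ with $q$ odd, or, by (L4), a map raising matrix entries to a power of $r$. So $x$ normalizes the subgroup $\SU_2(q)$ on the first two basis vectors, or $\SO_3(q)$, and acts nontrivially on its simple section. This contradicts Lemma \ref{Min}(i). We treat $\PSU_3(3)$ in (B.3.4).

(B.2.3) $G_0={}^2G_2(q)$, $q\ge27$, with $x$ not regular. By \cite{Ward}, $x$ is a field automorphism or an inner automorphism of order $2$ or $3$. The involutions are conjugate, with centralizer $2\times\PSL_2(q)$, and a field automorphism acts nontrivially on one such $\PSL_2(q)$. The involutions and two of the three classes of elements of order $3$ meet $\PSL_2(q)$. The third consists of the cubes of elements of order $9$, so it meets $\PSL_2(8)<{}^2G_2(3)$. Each case contradicts Lemma \ref{Min}(i).

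\smallskip
(B.3) \emph{Rank at least two.} By (B.1) and (L3), Lemma \ref{Par} applies.

(B.3.1) \emph{Case} (b). Put $\ell=q^2+q+1$. A Sylow $\ell$-subgroup has prime order $\ell$ and is generated by a regular element $z$. If $q=2$, then $x\in G_0$, and we apply Lemma \ref{Use}(i) with $a=z$ and $b=x$; one of $z$ and $u$ is a test element. If $q=3$, then $p=2$, and we apply Lemma \ref{Use}(ii) with $s=3$.

(B.3.2) \emph{Case} (c). We use (L4) and Lemma \ref{Min}(i). If $G_0=\PSL_3(q)$, then $x$ is the inverse-transpose map, possibly composed with a field automorphism. It acts nontrivially on a subgroup $\SL_2(q)$ modulo its centre, so $q\le3$. If $G_0=B_2(2^a)$ or $G_2(3^a)$, then $x$ acts nontrivially on the subgroup over the prime field, so $a=1$. By our conventions and (A), only $\PSL_3(3)$, $G_2(3)$ and $\PSL_4(3)$ remain. We treat them in (B.3.4).

(B.3.3) \emph{$G_0=D_4(q)$ or ${}^3D_4(q)$, $q\le3$, with $x\notin G_0$ of order $3$.} This includes case (d). Let $\gamma$ be the standard graph automorphism of order $3$, so that $C_{G_0}(\gamma)=G_2(q)$. Up to conjugacy and inversion, $x=\gamma g$ with $g\in G_2(q)$. For $q=3$ this is \cite[Proposition 4.9.2]{GLS}. For $q=2$ it is Sylow's theorem: the normalizer in $\Aut(G_0)$ of the parabolic subgroup in the last sentence of Lemma \ref{Par} has a Sylow $3$-subgroup $\langle\gamma,h\rangle$ of order $9$, with $h\in G_2(2)$.

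We may assume that $g\ne1$. Indeed, $3$ divides $|\gamma^{G_0}|$, so $\gamma$ commutes with some other member of $\gamma^{G_0}$, and this has the required form. Now $x$ acts nontrivially on $G_2(q)$, contrary to Lemma \ref{Min}(i).

(B.3.4) \emph{The remaining groups.} They are listed here, each with the order of an element $z$.
\[
\begin{array}{ccccccccc}
\PSU_4(2)&\PSU_5(2)&{}^3D_4(2)&\PSU_3(3)&\PSL_3(3)&\PSU_4(3)&G_2(3)&\PSL_4(3)&{}^3D_4(3)\\ \hline
9&11&13&7&13&7&13&13&73
\end{array}
\]
The lists of maximal subgroups in \cite{Atlas,Kl} show that $z$ is sparse. (For $\PSU_4(2)\cong\PSp_4(3)$ and $\PSL_4(3)$, it may lie in two parabolic subgroups in characteristic $3$.) By Lemma \ref{Min}(ii), $\pi=\{2\}$. So $x\in G_0$, and $G_0\neq\PSL_4(3)$.

The three groups with $r=2$ have regular elements $a$ of order $5$, $11$ and $13$ respectively. As $x$ is not regular, it has a different order, and Lemma \ref{Use}(i) with $b=x$ gives a contradiction. In the other groups, $p=r=3$.

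Let $G_0$ be $\PSU_3(3)$, $\PSL_3(3)$, $\PSU_4(3)$ or $G_2(3)$. Take $y$ of order $8$, and $w$ of order $7$, $13$, $7$ or $7$ respectively. By \cite{Atlas}, only $1$ and $\St$ are nonzero on both $y$ and $w$. Since $\St(x)=0$, the class multiplication formula shows that $xy'$ is conjugate to $w$ for some conjugate $y'$ of $y$. Now Lemma \ref{NS}(i) applies.

In ${}^3D_4(3)$, the two unipotent classes with centralizers of odd order consist of elements of order $9$ \cite{Sp}. So $x$ lies in an involution centralizer $(\SL_2(27)\circ\SL_2(3)).2$. By Lemma \ref{Min}(i) it lies in $\SL_2(3)$, and is a long root element. But then it lies in a subgroup $\SL_3(3)$, contrary to the same lemma.

\medskip
(C) \emph{Sporadic groups.}

The entries of Table \ref{Tab} are read from \cite{Atlas,Wil}. For each prime $\ell$ in its second column, a Sylow $\ell$-subgroup of $G$ has order $\ell$. At most one class of maximal subgroups of $G$ with nontrivial radical has order divisible by $\ell$, and its members contain a Sylow $\ell$-normalizer. (Only local subgroups are involved.) So elements of order $\ell$ are sparse. By Lemma \ref{Min}(ii), we have $\pi=\{2\}$, hence $G=G_0$, and $p$ is not in the second column.

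\begin{table}[ht]
\caption{The sporadic groups and ${}^2F_4(2)'$}\label{Tab}
\footnotesize
\[
\begin{array}{l|l|l|l}
G_0&\ell&\text{subgroups $K$, with primes}&\text{other primes}\\ \hline
M_{11}&11&A_6\ [3,5]&\\
M_{12}&11&M_{11}\ [5]&\\
M_{22}&11&\PSL_3(4)\ [3,5,7]&\\
M_{23}&23&M_{22}\ [3,5,7,11]&\\
M_{24}&23&M_{12}\ [3,5,11],\ M_{23}\ [7]&\\
J_1&19&\PSL_2(11)\ [3,5,11]&\\
J_2&7&\PSU_3(3)\ [3]&5\\
J_3&19&\PSL_2(16)\ [5,17]&\\
J_4&29,43&2^{11}{:}M_{24}\ [3,5,7,23],\ \PSU_3(11)\ [11,37],\ \PSL_2(32)\ [31]&\\
HS&11&\PSU_3(5)\ [3,5,7]&\\
McL&11&\PSU_4(3)\ [3,7],\ \PSU_3(5)\ [5]&\\
Suz&13&G_2(4)\ [5,7],\ \PSU_5(2)\ [11]&3\\
Co_3&23&McL\ [5,7,11]&3\\
Co_2&23&McL\ [3,5,7,11]&\\
Co_1&23&&3,5,7,11,13\\
He&17&&3,5\\
HN&19&&3,5,7,11\\
Th&19&{}^3D_4(2)\ [7,13],\ 2^5.\PSL_5(2)\ [31]&3,5\\
Fi_{22}&13&\Omega_7(3)\ [3,7],\ S_{10}\ [5],\ M_{12}\ [11]&\\
Fi_{23}&17&\mathrm P\Omega_8^+(3){:}S_3\ [3,5,7,13],\ \PSL_2(23)\ [11,23]&\\
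Fi_{24}'&29&Fi_{23}\ [5,11,13,17,23],\ He\ [7]&\\
B&47&Fi_{23}\ [3,11,13,17,23],\ HN\ [5,19],\ Th\ [7,31]&\\
M&59,71&3.Fi_{24}\ [29],\ 3^8.\Omega_8^-(3)\ [41]&3\le p\le23,\ 31,\ 47\\
O'N&31&\PSL_3(7)\ [7,19],\ J_1\ [5,11]&3\\
Ru&29&{}^2F_4(2)'\ [3,13],\ \PSU_3(5)\ [5,7]&\\
Ly&37,67&G_2(5)\ [5,7,31]&3,11\\
{}^2F_4(2)'&13&\PSL_3(3)\ [3],\ \PSL_2(25)\ [5]&
\end{array}
\]
\end{table}

If $p$ is attached to a subgroup $K$ in the third column, then $p$ divides neither $|G:K|$ nor $|R(K)|$. If $p$ is in the fourth column, then every element of order $p$ centralizes an involution, and every involution centralizer $K$ in $G$ has a $2$-group as its radical. Either way a conjugate of $x$ lies in $K\setminus R(K)$, contrary to Lemma \ref{Min}(i). Five pairs $(G,p)$ remain.

(C.1) $(M_{12},3)$ and $(J_3,3)$. Each group has two classes of elements of order $3$. In $M_{12}$ they meet $M_{11}$ and the transitive $\PSL_2(11)$. In $J_3$, one meets the involution centralizer $2^{1+4}{:}A_5$; the other consists of cubes of elements of order $9$, and meets $\PSL_2(17)$. Lemma \ref{Min}(i) applies.

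(C.2) $(J_1,7)$. Here $x$ lies in three maximal subgroups, one $7{:}6$ and two $2^3{:}7{:}3$. Together they contain at most $21$ of the $1463$ involutions, and any other involution generates $G$ with $x$.

(C.3) $(He,7)$ and $(Fi_{24}',3)$. A Sylow $p$-subgroup $P$ lies in two distinct maximal subgroups $M_1$, $M_2$ whose radicals have normal Sylow $p$-subgroups. These are $7^2{:}\SL_2(7)$ and $7^{1+2}{:}(S_3\times3)$ in $He$, and $3^7.\Omega_7(3)$ and $3^{1+10}{:}\PSU_5(2){:}2$ in $Fi_{24}'$. By Lemma \ref{Min}(i), $x^G\cap M_i\subseteq O_p(M_i)\le P$. So the nontrivial $p$-group $\langle x^G\cap P\rangle$ is normal in $\langle M_1,M_2\rangle=G$, a final contradiction.
\end{proof}

\end{document}
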